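\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\usepackage[linktocpage,unicode]{hyperref}

\title[Touchard-Riordan formulas, polytopes, and log-concavity]{Touchard-Riordan formulas, sections of polytopes, \\ and log-concavity of $q$-Eulerian \\ and ordered $q$-Stirling numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 05A20, 05A30, Secondary: 52A39, 41A15}
\keywords{Log-concavity, $q$-Eulerian numbers, $q$-Stirling numbers, generalized coinvariant algebras, mixed volumes}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{prob}{Problem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
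\newcommand\E{\widehat{E}}
\newcommand\vol{\operatorname{vol}}
\newcommand\qbin[3]{\genfrac{[}{]}{0pt}{}{#1}{#2}_{#3}}

\begin{document}

\begin{abstract}
A Touchard-Riordan--like formula writes a $q$-enumerator, multiplied by a power of $1-q$, as a short
alternating sum. Josuat-Verg\`es and Kim traced such formulas to T-fractions and to finite versions of
Jacobi's triple product. We show that several of these alternating sums are sums over the vertices
of a convex polytope. In that situation the coefficients of the enumerator are mixed volumes of consecutive
sections of the polytope, and they form a log-concave sequence.

We apply this to two unimodality problems. First, the terms of the finite triple product correspond to the vertices
of a hyperplane section of a simplex. It follows that the $q$-Eulerian numbers of Williams, which count
permutations with $k$ weak excedances by crossings, are log-concave. This proves her
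unimodality conjecture of 2005. Second, a truncated simplex shows that the ordered $q$-Stirling numbers are
log-concave. Equivalently, the Hilbert functions of the generalized coinvariant algebras of Haglund, Rhoades
and Shimozono are log-concave.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\part*{Introduction}

Let $T_n(q)$ count the perfect matchings of $2n$ points by their number of crossings. Touchard
\cite{touchard} and Riordan \cite{riordan} found that
\begin{equation} \label{tourio}
  T_n(q)=\frac{1}{(1-q)^n} \sum_{k=0}^n \left(\tbinom{2n}{n-k}-\tbinom{2n}{n-k-1}\right)(-1)^k q^{\binom{k+1}2}.
\end{equation}
Josuat-Verg\`es and Kim \cite{JK} explained the shape of this formula and of its relatives in two steps.
The substitution $z=u/(1+u)^2$ turns an S-fraction into a T-fraction, and this accounts for the binomial
coefficients. The T-fraction then satisfies a first order $q$-difference equation, so that its coefficients are
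short sums of powers of $q$ with quadratic exponents. Their main example is
\begin{equation} \label{fjtp}
  J_k(y)=\sum_{j=-k}^{k} y^j q^{k(k+1)-j^2},
\end{equation}
a finite version of Jacobi's triple product. In this article we use such short sums to study the individual
coefficients of the enumerator.

\medskip

We write $[n]=(1-q^n)/(1-q)$ and $[n]!=[1][2]\dotsm[n]$. A nonzero Laurent polynomial $\sum_t e_tq^t$ is
called \emph{log-concave} if its coefficients are nonnegative, its support is an interval of integers, and
$e_t^2\geq e_{t-1}e_{t+1}$ for all $t$. Its coefficients are then unimodal.

Our first family is the $q$-analog of the Eulerian numbers introduced by Williams \cite{williams}.
For $1\leq k\leq n$,
\begin{equation} \label{defE}
  \E_{k,n}(q)=q^{k-k^2}\sum_{i=0}^{k-1}(-1)^i[k-i]^n q^{ki-k}\left(\tbinom ni q^{k-i}+\tbinom n{i-1}\right).
\end{equation}
This polynomial counts the permutations of size $n$ with $k$ weak excedances by their number of crossings
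\cite{corteel}. It also gives the stationary weight of $k-1$ particles in the asymmetric exclusion process on
$n-1$ sites with unit boundary rates \cite{corteel,CW}. For example,
\[
 \E_{3,6}(q)=50+90q+84q^2+50q^3+21q^4+6q^5+q^6 .
\]
Williams conjectured that the coefficients of $\E_{k,n}(q)$ are unimodal \cite[Section~5]{williams}.
These polynomials have a Touchard-Riordan--like formula \cite{CJPR,josuat1,josuat2}:
\begin{equation} \label{TRperm}
 \sum_{k=1}^n y^k\E_{k,n}(q)=\frac1{(1-q)^n}\sum_{j=0}^n(-1)^j
 \Bigg(\sum_{i=0}^{n-j}y^i\Big(\tbinom ni\tbinom n{i+j}-\tbinom n{i-1}\tbinom n{i+j+1}\Big)\Bigg)
 \sum_{l=0}^j y^lq^{l(j+1-l)} .
\end{equation}
For $j=2r$, the last sum is exactly $y^rJ_r(yq)$. We will realize the exponents of these finite triple
products as the heights of the vertices of a polytope, and deduce:

\begin{thm}\label{thm:euler}
For $1\leq k\leq n$, the polynomial $\E_{k,n}(q)$ is log-concave. In particular, the conjecture of Williams is true.
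\end{thm}

Our second family comes from the $q$-Stirling numbers, defined by $S_q(0,k)=\delta_{0,k}$ and
$S_q(n,k)=S_q(n-1,k-1)+[k]S_q(n-1,k)$. The products $[k]!\,S_q(n,k)$ are the \emph{ordered} $q$-Stirling
numbers. A classical identity \cite{gould} gives them a formula of the same kind:
\begin{equation} \label{TRstir}
  [k]!\,S_q(n,k)=\frac1{(1-q)^n}\sum_{r=k}^n(-1)^{r-k}\binom nr\prod_{j=0}^{k-1}(1-q^{r-j}).
\end{equation}
Haglund, Rhoades and Shimozono \cite{HRS} proved that this polynomial, with its coefficients reversed, is the
Hilbert series of the generalized coinvariant algebra
\[
  R_{n,k}=\mathbb{Q}[x_1,\dots,x_n]/(x_1^k,\dots,x_n^k,\mathsf e_n,\mathsf e_{n-1},\dots,\mathsf e_{n-k+1}),
\]
where $\mathsf e_i$ is the $i$th elementary symmetric polynomial. Pawlowski and Rhoades \cite{PR} identified $R_{n,k}$ with
the cohomology ring of the variety $X_{n,k}$ of $n$-tuples of lines that span $\mathbb{C}^k$. For $1<k<n$ this
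variety is not compact and its Betti numbers are not symmetric, so their unimodality cannot be read off from the hard
Lefschetz theorem. For this question, and related conjectures on $q$-Stirling numbers, see
\cite{PR,rhoades,SS,WW}.

\begin{thm}\label{thm:stirling}
For $1\leq k\leq n$, the polynomial $[k]!\,S_q(n,k)$ is log-concave. Hence the Hilbert function of $R_{n,k}$,
which is the sequence of even Betti numbers of $X_{n,k}$, is log-concave and unimodal.
\end{thm}

We know of no earlier proof of either theorem, even with ``unimodal'' in place of ``log-concave''.

\bigskip

In the first part of the article we prove the statement about polytopes from which both theorems follow.

\begin{thm}\label{thm:main}
Let $P$ be a convex polytope of dimension $d\geq1$, with a Lebesgue measure on its affine span. Let $\varphi$
be an affine function that takes integer values at the vertices of $P$ and is constant on no edge of $P$. Then
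\begin{equation} \label{defW}
   W(P,\varphi)=\left(\frac{\log q}{q-1}\right)^{d}\int_P q^{\varphi(x)}\,dx \qquad (q>0,\ q\neq1)
\end{equation}
is a log-concave Laurent polynomial in $q$. Its exponents are the integers $t$ with
$\min_P\varphi\leq t\leq \max_P\varphi-d$.
\end{thm}

The closest earlier work is that of Berget, Spink and Tseng \cite{BST} on $h$-vectors of matroids. They
express the terms of an $h$-vector through products of consecutive hypersimplex classes. They then
combine a quadratic inequality with a linear relation between hypersimplices, which goes back to the theory of
mixed Eulerian numbers \cite{postnikov}. The argument of Section~\ref{sec:ineq} is theirs. Hypersimplices are the
integer sections of a cube. We show that the linear relation holds for the sections of any polytope as in
Theorem~\ref{thm:main}, and we identify the resulting mixed volumes with the coefficients of \eqref{defW}.

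In the second part we construct the polytopes for \eqref{TRperm} and \eqref{TRstir}. The second construction
also covers the ordered $q$-Stirling numbers of type $B$, and the major index on permutations with a given number
of descents. We do not settle the unimodality of $S_q(n,k)$ itself, nor that of the $q$-secant numbers studied
in \cite{JK}. These questions are discussed at the end.

\part{Vertex sums of polytopes are log-concave}

\section{Preliminaries}

We recall here the three classical tools that we need: vertex sums, mixed volumes, and B-splines.

\begin{defn}
A pair $(P,\varphi)$ is \emph{admissible} if it satisfies the hypotheses of Theorem~\ref{thm:main}.
The \emph{height} of a point $x$ is $\varphi(x)$.
\end{defn}

The next lemma is the continuous form of Brion's theorem \cite{brion}; see also \cite{barvinok,lawrence}.
It shows that $W(P,\varphi)$ always has a Touchard-Riordan--like formula.

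\begin{lem} \label{lem:brion}
Let $(P,\varphi)$ be admissible, of dimension $d$. There are real numbers $c_v$, indexed by the vertices of $P$
and independent of $q$, such that
\[
   W(P,\varphi)=\frac1{(q-1)^d}\sum_v c_v\,q^{\varphi(v)} .
\]
Suppose that near a vertex $v$ there are affine coordinates $x_1,\dots,x_d$ in which $P$ is the orthant
$x_1,\dots,x_d\geq0$, the measure is $\rho\,dx_1\dotsm dx_d$, and $\varphi=\varphi(v)+\sum_i\gamma_ix_i$. Then
\[
   c_v=\frac{(-1)^d\rho}{\gamma_1\dotsm\gamma_d}.
\]
\end{lem}

For a nonempty polytope $K\subset\R^p$ and a unit vector $u$, let $H(K,u)=\max_{y\in K}\langle u,y\rangle$, and let
$K^u$ be the face of $K$ where this maximum is attained. We write $V(K_1,\dots,K_p)$ for the mixed volume.
The following properties can be found in \cite[Sections 5.1 and 7.3]{schneider}.

\begin{lem} \label{lem:mixed}
Let $p\geq2$, and let all arguments be nonempty polytopes in $\R^p$.
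\begin{enumerate}
\item $V$ is symmetric, it is linear in each argument for Minkowski combinations with nonnegative coefficients,
and $V(K,\dots,K)=\vol(K)$.
\item $V$ is nonnegative. It vanishes if some argument is a point, and it is positive if all arguments have dimension $p$.
\item We have
\[
  V(K_1,\dots,K_p)=\frac1p\sum_u H(K_1,u)\,V'(K_2^u,\dots,K_p^u).
\]
Here $u$ runs over the unit vectors and $V'$ is the $(p-1)$-dimensional mixed volume in hyperplanes orthogonal
to $u$. Only finitely many terms are nonzero, and $V'$ vanishes if one of its arguments is a point.
\item (Alexandrov--Fenchel inequality.) For any list $\mathcal C$ of $p-2$ polytopes,
\[
 V(X,Y,\mathcal C)^2\geq V(X,X,\mathcal C)\,V(Y,Y,\mathcal C).
\]
\end{enumerate}
\end{lem}

\begin{defn}
The \emph{cardinal B-spline} $B_r$ is the $r$-fold convolution of the indicator function $B_1$ of $[0,1)$.
\end{defn}

The function $B_r$ vanishes outside $[0,r]$, and by its definition
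\begin{equation} \label{laplace}
   \int_\R q^xB_r(x)\,dx=\left(\frac{q-1}{\log q}\right)^r .
\end{equation}
It also satisfies the recurrence of Cox and de Boor \cite{deboor}:
\begin{equation} \label{cox}
   r\,B_{r+1}(x)=x\,B_r(x)+(r+1-x)\,B_r(x-1)\qquad(r\geq1).
\end{equation}

\section{Use of a simplex: case of the Touchard-Riordan formula}

We first illustrate the method on \eqref{tourio}. Let $P$ be the simplex $x_0+\dots+x_n=1$, $x_i\geq0$, with the measure
$dx_1\dotsm dx_n$. Put $\varphi=\sum_k\binom{k+1}2x_k$. The heights of the vertices are distinct integers, so
$(P,\varphi)$ is admissible. By Lemma~\ref{lem:brion}, the coefficient of the $k$th vertex is
\[
  c_k=\prod_{j\neq k}\frac{2}{(k-j)(k+j+1)}
  =\frac{(-1)^{n-k}\,2^n(2k+1)}{(n-k)!\,(n+k+1)!}
  =(-1)^{n-k}\frac{2^n}{(2n)!}\left(\tbinom{2n}{n-k}-\tbinom{2n}{n-k-1}\right).
\]
Therefore
\[
   T_n(q)=\frac{(2n)!}{2^n}\,W(P,\varphi),
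\]
and Theorem~\ref{thm:main} shows that $T_n(q)$ is log-concave.

The two ingredients of \eqref{tourio} have separate roles here. The exponents, which come from the T-fraction, are the heights
of the vertices. The ballot numbers, which come from the change of variable, record the slopes of the edges.

We claim no novelty for the case of a simplex. The coefficients of $W(P,\varphi)$ then form a discrete
B-spline \cite{olshanski}. Its unimodality follows from Descartes' rule of signs, and its log-concavity is closely related to
known properties of Schur polynomials \cite{HMMS}. For \eqref{TRperm} and \eqref{TRstir}, the number of terms is in
general much larger than $n+1$, and we will need other polytopes.

\section{The proof of Theorem~\ref{thm:main}}

The proof has three steps:
\begin{itemize}
\item the sections of $P$ at consecutive integer heights satisfy a linear relation inside mixed volumes;
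\item this relation identifies the coefficients of $W(P,\varphi)$ with mixed volumes of sections;
\item the same relation turns the Alexandrov--Fenchel inequality into log-concavity.
\end{itemize}

\subsection{Definitions}

Replace $(P,\varphi)$ by $P\times[0,1]$, with the function $(x,s)\mapsto\varphi(x)+s$. The new pair is admissible.
Neither $W(P,\varphi)$ nor the claimed range of exponents has changed. So we may assume $d\geq3$, and we put
$p=d-1\geq2$.

Choose affine coordinates $(y,x)\in\R^p\times\R$ in which $\varphi(y,x)=x$ and the measure is $dy\,dx$.
Let $\alpha=\min_P\varphi$ and $\beta=\max_P\varphi$.

\begin{defn}
For real $x\in[\alpha,\beta]$, the \emph{section} of $P$ at height $x$ is
$Q_x=\{y\in\R^p:(y,x)\in P\}$. For $x\notin[\alpha,\beta]$ we put $Q_x=\{0\}$. For $t\in\Z$, we define
\[
   e_t=V(Q_{t+1},Q_{t+2},\dots,Q_{t+p}).
\]
\end{defn}

A face of $P$ on which $\varphi$ is constant contains no edge, so it is a vertex. Hence $Q_x$ is a point for
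$x\leq\alpha$ and for $x\geq\beta$. For $\alpha<x<\beta$ it has dimension $p$. By Lemma~\ref{lem:mixed}(2),
\begin{equation} \label{support}
   e_t>0\quad\text{if }\ \alpha\leq t\leq\beta-d,\qquad e_t=0\quad\text{otherwise}.
\end{equation}

Let $c$ be an integer with $\alpha\leq c<\beta$. Every vertex of the polytope $P\cap\{c\leq\varphi\leq c+1\}$ has
height $c$ or $c+1$. This polytope is therefore the convex hull of its top and bottom faces, which means that
\begin{equation} \label{mink}
   Q_x=(c+1-x)\,Q_c+(x-c)\,Q_{c+1}\qquad(c\leq x\leq c+1).
\end{equation}

\subsection{A linear relation between sections}

\begin{lem} \label{lem:relation}
For every integer $c$ and every list $\mathcal C$ of $p-2$ nonempty polytopes in $\R^p$, we have
\[
   V(Q_{c-1},Q_c,\mathcal C)+V(Q_{c+1},Q_c,\mathcal C)=2\,V(Q_c,Q_c,\mathcal C).
\]
\end{lem}

\begin{proof}
If $c\leq\alpha$ or $c\geq\beta$, then $Q_c$ is a point and the three terms vanish. So let $\alpha<c<\beta$.
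Expand each term by Lemma~\ref{lem:mixed}(3) with respect to its first argument. The factors $V'$ are the same in
the three expansions, and they vanish when $Q_c^u$ is a point. It is thus enough to prove that
\begin{equation} \label{slopes}
   H(Q_{c-1},u)+H(Q_{c+1},u)=2H(Q_c,u)\quad\text{whenever $Q_c^u$ is not a point.}
\end{equation}

The function $g(x)=H(Q_x,u)$ is concave on $[\alpha,\beta]$, because $P$ is convex. By \eqref{mink}, it is
affine on $[c-1,c]$ and on $[c,c+1]$. Suppose that the equality in \eqref{slopes} fails. Then the slopes on
these two intervals differ, and we can choose $\sigma$ strictly between them. The function $g(x)-\sigma x$ attains
its maximum on $[\alpha,\beta]$ only at $x=c$. Consequently, the face of $P$ that maximizes the linear function
$\langle u,y\rangle-\sigma x$ is $Q_c^u\times\{c\}$. Since $\varphi$ is constant on this face, it is a vertex. So
$Q_c^u$ is a point, which proves \eqref{slopes}.
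\end{proof}

We will use the relation in the following form.

\begin{lem} \label{lem:affine}
Let $t\in\Z$ and $0\leq r\leq p-1$, and let $\mathcal C$ be a list of $p-1-r$ nonempty polytopes. The function
\[
   x\longmapsto V(Q_x,Q_{t+1},\dots,Q_{t+r},\mathcal C)
\]
is affine on the interval $[t,t+r+1]$.
\end{lem}

\begin{proof}
The function is affine on every interval $[c,c+1]$ with $c\in\Z$. If this interval lies in $[\alpha,\beta]$, this
follows from \eqref{mink}. Otherwise $Q_x$ is a point for all $x\in[c,c+1]$, and the function vanishes there.
For each integer $c$ with $t+1\leq c\leq t+r$, the section $Q_c$ is one of the fixed arguments. So
Lemma~\ref{lem:relation} shows that the slopes on the two sides of $c$ are equal.
\end{proof}

\subsection{The coefficients as mixed volumes}

\begin{prop} \label{prop:coeff}
We have $W(P,\varphi)=\sum_{t\in\Z}e_tq^t$.
\end{prop}

\begin{proof}
We run de Boor's algorithm \cite{deboor} on mixed volumes. Fix $x\in\R$. For $0\leq r\leq p$ and $t\in\Z$, put
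\[
   f_r(t)=V(\underbrace{Q_x,\dots,Q_x}_{p-r},Q_{t+1},\dots,Q_{t+r}).
\]
We prove by induction on $r$ that
\begin{equation} \label{induct}
   \vol(Q_x)=\sum_{t\in\Z}f_r(t)\,B_{r+1}(x-t).
\end{equation}
For $r=0$ this is clear, since $f_0(t)=\vol(Q_x)$ and $\sum_tB_1(x-t)=1$.

Assume \eqref{induct} for some $r\leq p-1$. Only the integers $t$ with $x\in[t,t+r+1]$ contribute to the sum.
For such a $t$, apply Lemma~\ref{lem:affine} with $\mathcal C$ consisting of $p-1-r$ copies of $Q_x$. The affine
function in that lemma takes the values $f_{r+1}(t-1)$, $f_r(t)$ and $f_{r+1}(t)$ at the points $t$, $x$ and $t+r+1$.
Hence
\[
   f_r(t)=\frac{t+r+1-x}{r+1}\,f_{r+1}(t-1)+\frac{x-t}{r+1}\,f_{r+1}(t).
\]
After substitution in \eqref{induct}, the coefficient of $f_{r+1}(t)$ is
\[
  \frac{(x-t)B_{r+1}(x-t)+(r+2-(x-t))B_{r+1}(x-t-1)}{r+1},
\]
which equals $B_{r+2}(x-t)$ by \eqref{cox}. This completes the induction.

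For $r=p$ we obtain $\vol(Q_x)=\sum_te_tB_d(x-t)$ for all real $x$. Multiply by $q^x$, integrate, and use \eqref{laplace}:
\[
   \int_Pq^{\varphi}=\int_\R q^x\vol(Q_x)\,dx=\left(\frac{q-1}{\log q}\right)^d\sum_te_tq^t. \qedhere
\]
\end{proof}

\subsection{The inequality} \label{sec:ineq}

Fix $t\in\Z$. Let $X=Q_{t+1}$, $Y=Q_{t+p}$ and $\mathcal C=(Q_{t+2},\dots,Q_{t+p-1})$, so that
$e_t=V(X,Y,\mathcal C)$.

By Lemma~\ref{lem:affine}, the function $x\mapsto V(Q_x,Q_{t+1},\dots,Q_{t+p-1})$ is affine on $[t,t+p]$. Its values
at the two endpoints are $e_{t-1}$ and $e_t$. Evaluating it at $x=t+1$ gives
\[
   V(X,X,\mathcal C)=\frac{(p-1)e_{t-1}+e_t}{p}.
\]
Likewise, $x\mapsto V(Q_x,Q_{t+2},\dots,Q_{t+p})$ is affine on $[t+1,t+p+1]$, with values $e_t$ and $e_{t+1}$ at
the endpoints. Evaluating it at $x=t+p$ gives
\[
   V(Y,Y,\mathcal C)=\frac{(p-1)e_{t+1}+e_t}{p}.
\]
The Alexandrov--Fenchel inequality now reads
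\begin{equation} \label{strong}
   p^2e_t^2\geq\big((p-1)e_{t-1}+e_t\big)\big((p-1)e_{t+1}+e_t\big).
\end{equation}
By the Cauchy--Schwarz inequality, the right-hand side is at least $\big((p-1)\sqrt{e_{t-1}e_{t+1}}+e_t\big)^2$.
Taking square roots, and using $p\geq2$, we get $e_t\geq\sqrt{e_{t-1}e_{t+1}}$. Together with \eqref{support} and
Proposition~\ref{prop:coeff}, this proves Theorem~\ref{thm:main}. \qed

\part{\texorpdfstring{Polytopes for the $q$-Eulerian and ordered $q$-Stirling numbers}{Polytopes for the q-Eulerian and ordered q-Stirling numbers}}

\section{The finite triple product as a sum over vertices}

Throughout this section we fix $1\leq k\leq n$ and put $N=n+1$. The exponents in \eqref{TRperm} are products $lm$
of two integers. Now the chord of the parabola $w\mapsto(w,w^2)$ between the points $w=l$ and $w=-m$ meets the
vertical axis at height $lm$. This suggests placing the vertices of a simplex on the parabola, and cutting along the axis.

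\begin{defn}
Let $I=\{k-N,k-N+1,\dots,k\}$, a set of $N+1$ consecutive integers. We define
\[
   P_{k,n}=\Big\{u\in\R_{\geq0}^{I}\ :\ \sum_{w\in I}u_w=1,\quad \sum_{w\in I}w\,u_w=0\Big\},
   \qquad \varphi(u)=\sum_{w\in I}w^2u_w .
\]
\end{defn}

The set $I$ has both positive and negative elements. So $P_{k,n}$ contains a point whose coordinates are all positive,
and its dimension is $n$. For any two distinct $w',w''\in I$, the $n$ coordinates $u_w$ with $w\neq w',w''$ are affine
coordinates on its span. We use the measure
\begin{equation} \label{measure}
   \frac1{|w'-w''|}\prod_{w\neq w',w''}du_w .
\end{equation}
It does not depend on the choice of $w',w''$. Indeed, $|w'-w''|$ is the Jacobian of the map
$u\mapsto(\sum u_w,\sum wu_w)$ with respect to $u_{w'},u_{w''}$, so \eqref{measure} is the measure that Lebesgue measure on
$\R^I$ induces on a fiber of this map.

Theorem~\ref{thm:euler} follows from Theorem~\ref{thm:main} and the next result.

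\begin{thm} \label{thm:Epoly}
The pair $(P_{k,n},\varphi)$ is admissible, and
\[
   \E_{k,n}(q)=n!\,(n+1)!\;W(P_{k,n},\varphi).
\]
\end{thm}

\begin{proof}
Admissibility is proved in Lemma~\ref{lem:adm} below. Define
\[
   \Sigma(q)=\frac1N\sum_{l=1}^{k}\sum_{m=1}^{N-k}(-1)^{l+m-1}(l+m)\binom N{k-l}\binom N{k+m}q^{lm}.
\]
Lemmas~\ref{lem:TR} and \ref{lem:vertex} below show that each of
\[
   (1-q)^n\,\E_{k,n}(q)\qquad\text{and}\qquad n!\,(n+1)!\,(1-q)^n\,W(P_{k,n},\varphi)
\]
differs from $\Sigma(q)$ by a constant. Both $\E_{k,n}(q)$ and $W(P_{k,n},\varphi)$ are Laurent polynomials, the latter by
Theorem~\ref{thm:main}. So both expressions vanish at $q=1$, and the two constants are equal.
\end{proof}

The first lemma is the coefficient of $y^k$ in \eqref{TRperm}. We derive it from \eqref{defE}, so that the proof is
self-contained.

\begin{lem} \label{lem:TR}
The difference $(1-q)^n\E_{k,n}(q)-\Sigma(q)$ is constant.
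\end{lem}

\begin{proof}
Put $l=k-i$ in \eqref{defE}. This gives
\[
  (1-q)^n\E_{k,n}(q)=\sum_{l=1}^k(-1)^{k-l}q^{-kl}(1-q^l)^n\left(\tbinom n{k-l}q^l+\tbinom n{k-l-1}\right).
\]
Expand $(1-q^l)^n$, and collect the powers $q^{lm}$ for each $l$:
\[
  (1-q)^n\E_{k,n}(q)=\sum_{l=1}^k\sum_{m=-k}^{N-k}(-1)^{l+m-1}
  \left(\tbinom n{k-l}\tbinom n{k+m-1}-\tbinom n{k-l-1}\tbinom n{k+m}\right)q^{lm}.
\]
From $\binom ni=\frac{N-i}N\binom Ni$ and $\binom n{i-1}=\frac iN\binom Ni$, we get
\[
  \binom n{k-l}\binom n{k+m-1}-\binom n{k-l-1}\binom n{k+m}=\frac{l+m}N\binom N{k-l}\binom N{k+m}.
\]
The terms with $m\geq1$ therefore add up to $\Sigma(q)$, and those with $m=0$ are constant. For $m=-j$ with
$1\leq j\leq k$, the term is
\[
   (-1)^{l+j-1}\,\frac{l-j}N\binom N{k-l}\binom N{k-j}q^{-lj}.
\]
It is antisymmetric in $(l,j)$, so these terms cancel.
\end{proof}

\begin{lem} \label{lem:adm}
Let $(\varepsilon_w)_{w\in I}$ be the standard basis of $\R^I$. The vertices of $P_{k,n}$ are $\varepsilon_0$, of height $0$, and
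the points
\[
   v_{l,m}=\frac{m\,\varepsilon_l+l\,\varepsilon_{-m}}{l+m}\qquad(1\leq l\leq k,\ \ 1\leq m\leq N-k),
\]
of height $lm$. The function $\varphi$ is constant on no edge of $P_{k,n}$.
\end{lem}

\begin{proof}
Any two of the vectors $(1,w)$ are linearly independent. So a point of $P_{k,n}$ with exactly $s$ nonzero coordinates
lies in the relative interior of a face of dimension $\max(s-2,0)$. The points with $s\leq2$ are $\varepsilon_0$ and the
$v_{l,m}$, and we have $\varphi(v_{l,m})=(ml^2+lm^2)/(l+m)=lm$.

All the points of an edge are supported on one set of three indices. On such a set, the three sums $\sum u_w$,
$\sum wu_w$ and $\sum w^2u_w$ determine $u$, because the Vandermonde determinant is nonzero. Hence $\varphi$ is injective
on each edge.
\end{proof}

\begin{lem} \label{lem:vertex}
The difference $n!\,(n+1)!\,(1-q)^nW(P_{k,n},\varphi)-\Sigma(q)$ is constant.
\end{lem}

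\begin{proof}
We apply Lemma~\ref{lem:brion}. The vertex $\varepsilon_0$ contributes a constant, so we only need the coefficient $c_{l,m}$ of
$v_{l,m}$. Near this vertex, $u_l$ and $u_{-m}$ are positive. Thus $P_{k,n}$ is locally the orthant in the coordinates
$u_w$, $w\neq l,-m$, and \eqref{measure} gives $\rho=1/(l+m)$. The two equations that define $P_{k,n}$ imply
\[
   \varphi(u)=lm+\sum_{w\neq l,-m}(w-l)(w+m)\,u_w .
\]
Since $I$ is an interval of integers, we have
\begin{align*}
   \prod_{w\neq l,-m}(w-l)&=(-1)^{N-k+l+1}\,\frac{(k-l)!\,(N-k+l)!}{l+m},\\
   \prod_{w\neq l,-m}(w+m)&=(-1)^{N-k-m}\,\frac{(k+m)!\,(N-k-m)!}{l+m}.
\end{align*}
It follows that
\[
   c_{l,m}=(-1)^{n+l+m-1}\,\frac{l+m}{N!^2}\binom N{k-l}\binom N{k+m}.
\]
Finally, $(1-q)^nW(P_{k,n},\varphi)=(-1)^n\sum_vc_vq^{\varphi(v)}$, and $n!\,(n+1)!/N!^2=1/N$.
\end{proof}

For example, $P_{2,3}$ is a pyramid over a quadrilateral. Its apex has height $0$, and the other vertices have heights
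$1,2,2,4$. The corresponding identity is
\[
   \E_{2,3}(q)=\frac{3-8q+3q^2+3q^2-q^4}{(1-q)^3}=3+q .
\]

\section{\texorpdfstring{Truncated simplices and ordered $q$-Stirling numbers}{Truncated simplices and ordered q-Stirling numbers}}

After multiplication by $q^{\binom k2}$, the exponents in \eqref{TRstir} are the numbers
\[
   \sum_{j\in J}j+(k-|J|)\,r,\qquad J\subset\{0,\dots,k-1\},\quad k\leq r\leq n.
\]
These are the values of $\sum_jjx_j$ at the vertices of the simplex $x_0+\dots+x_n=k$, $x_j\geq 0$, truncated by the inequalities
$x_0,\dots,x_{k-1}\leq1$. It costs nothing to let the size of the simplex and the position of the cuts vary.
We write $\qbin kj{q}$ for the Gaussian binomial coefficient.

\begin{thm} \label{thm:trunc}
Let $n,m,s$ be positive integers, and let $0\leq k\leq n+1$. If $k=n+1$, assume that $s<m(n+1)$. Then the polynomial
\begin{equation} \label{defF}
   F(q)=\sum_{\substack{0\leq j\leq k\\ mj<s}}(-1)^jq^{m\binom j2}\qbin kj{q^m}[s-mj]^n
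\end{equation}
is log-concave.
\end{thm}

\begin{proof}
For $a>0$, let $\Delta_a=\{x\in\R_{\geq0}^{n+1}:x_0+\dots+x_n=a\}$, with the measure $dx_1\dotsm dx_n$. Define
\[
   P=\{x\in\Delta_s\ :\ x_i\leq m\ \text{ for }0\leq i<k\},\qquad \varphi(x)=\sum_{i=0}^n i\,x_i .
\]
By the hypotheses, some point of $P$ satisfies all the inequalities strictly. So $P$ has dimension $n$.

Call a coordinate of a point \emph{free} if it satisfies its bounds strictly. At a vertex, at most one coordinate is free.
The others equal $0$ or $m$, and the sum is $s$, so the vertex is a lattice point. In the interior of an edge,
exactly two coordinates are free, say $x_i$ and $x_{i'}$. Along that edge, $\varphi$ changes at the rate $i-i'\neq0$
with respect to $x_i$. Thus $(P,\varphi)$ is admissible.

It remains to compute $W(P,\varphi)$. The substitution $y_i=x_i+\dots+x_n$, for $1\leq i\leq n$, maps $\Delta_a$ onto the set
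$a\geq y_1\geq\dots\geq y_n\geq0$. It preserves the measure, and $\varphi=y_1+\dots+y_n$. By symmetry,
\[
   \int_{\Delta_a}q^\varphi=\frac1{n!}\left(\int_0^aq^y\,dy\right)^n=\frac1{n!}\left(\frac{q^a-1}{\log q}\right)^n .
\]
For $J\subset\{0,\dots,k-1\}$, consider the part of $\Delta_s$ where $x_i\geq m$ for all $i\in J$. It has measure zero if
$m|J|\geq s$. Otherwise it is a translate of $\Delta_{s-m|J|}$, and the translation adds $m\sum_{i\in J}i$ to $\varphi$.
Inclusion-exclusion gives
\[
   n!\,W(P,\varphi)=\sum_{J\,:\,m|J|<s}(-1)^{|J|}\,q^{m\sum_{i\in J}i}\,[s-m|J|]^n .
\]
By the $q$-binomial theorem, the sum of $q^{m\sum_{i\in J}i}$ over the sets $J$ of size $j$ is
$q^{m\binom j2}\qbin kj{q^m}$. Hence $F(q)=n!\,W(P,\varphi)$, and Theorem~\ref{thm:main} applies.
\end{proof}

Let $h_r$ denote the complete homogeneous symmetric polynomial of degree $r$.

\begin{cor} \label{cor:stirling}
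For integers $1\leq k\leq n$, $m\geq1$ and $c\geq0$, the polynomial
\begin{equation} \label{genstir}
   [m][2m]\dotsm[km]\cdot h_{n-k}\big([c],[c+m],\dots,[c+km]\big)
\end{equation}
is log-concave.
\end{cor}

\begin{proof}
Put $z_i=[c+mi]$ for $0\leq i\leq k$. Lagrange interpolation gives the classical identity
\[
   h_{n-k}(z_0,\dots,z_k)=\sum_{i=0}^k\frac{z_i^n}{\prod_{i'\neq i}(z_i-z_{i'})}.
\]
For $i>i'$ we have $z_i-z_{i'}=q^{c+mi'}[m(i-i')]$. With $j=k-i$, the denominator is therefore
\[
   (-1)^j\,q^{kc+m\binom k2-m\binom j2}\prod_{r=1}^{k-j}[mr]\prod_{r=1}^{j}[mr].
\]
So the product of \eqref{genstir} and $q^{kc+m\binom k2}$ is the polynomial \eqref{defF} with $s=c+mk$. When $c=0$,
the term $j=k$ is absent from \eqref{defF}, and it also vanishes here because $z_0=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stirling}]
The recurrence for $S_q(n,k)$ shows that $S_q(n,k)=h_{n-k}([1],\dots,[k])$. So $[k]!\,S_q(n,k)$ is the case $m=1$, $c=0$ of
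Corollary~\ref{cor:stirling}. Reversing the coefficients preserves log-concavity. The statements on $R_{n,k}$ and
$X_{n,k}$ thus follow from the results of \cite{HRS} and \cite{PR} quoted in the introduction.
\end{proof}

The case $m=2$, $c=1$ of Corollary~\ref{cor:stirling} is $[2][4]\dotsm[2k]\,h_{n-k}([1],[3],\dots,[2k+1])$. This is the ordered
$q$-Stirling number of type $B$ of Sagan and Swanson \cite{SS}, which is therefore log-concave too.

If we truncate at all the vertices of the simplex, we obtain a hypersimplex and another classical family.

\begin{cor}
For $0\leq r\leq n-1$, the polynomial $\sum_\sigma q^{\operatorname{maj}\sigma}$, summed over the permutations of size $n$
with $r$ descents, is log-concave.
\end{cor}

\begin{proof}
The identity of Carlitz \cite{carlitz} states that
\[
   \sum_{\sigma\in\mathfrak S_n}z^{\operatorname{des}\sigma}q^{\operatorname{maj}\sigma}
   =\prod_{j=0}^n(1-zq^j)\sum_{i\geq0}[i+1]^nz^i .
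\]
The coefficient of $z^r$ on the right is \eqref{defF} with $m=1$, $k=n+1$ and $s=r+1$.
\end{proof}

The unimodality of this last polynomial was already known; see \cite{haglund}.

\part*{Final remarks and open problems}

\begin{remark}
The proof gives more than log-concavity. The polytopes for $T_n(q)$, $\E_{k,n}(q)$ and \eqref{defF} all have dimension $n$.
So for $n\geq3$ the coefficients of these polynomials satisfy \eqref{strong} with $p=n-1$. This is the strengthened
form of log-concavity that appears for matroids in \cite{BST}.
\end{remark}

\begin{remark}
Rhoades and Wilson \cite{RW} proved that the bigraded Hilbert series of the superspace coinvariant ring is
$\sum_kz^{n-k}[k]!\,S_q(n,k)$, where $z$ records the fermionic degree. By Theorem~\ref{thm:stirling}, each component of
fixed fermionic degree has a log-concave Hilbert function.
\end{remark}

\begin{remark}
The densities of linear images of a simplex are the splines of Curry and Schoenberg \cite{CS}, and their multivariate
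versions \cite{micchelli}. In this language, Theorem~\ref{thm:Epoly} concerns the bivariate spline with knots $(w,w^2)$, $w\in I$.
It says that the coefficients of $\E_{k,n}(q)$ are, up to a constant factor, the B-spline coefficients of its
restriction to the vertical axis. At $q=1$ we recover the classical expression of the Eulerian numbers as values of a cardinal
B-spline.
\end{remark}

\begin{prob}
Is $S_q(n,k)$ itself unimodal, or even log-concave, as discussed in \cite{SS,WW}? Theorem~\ref{thm:stirling} would follow
from its log-concavity, since products of log-concave polynomials are log-concave. Our method does not give the converse.
Dividing \eqref{TRstir} by $[k]!$ introduces Gaussian binomial coefficients, and we have not found a polytope for the resulting sum.
\end{prob}

\begin{prob}
Are the $q$-secant and $q$-Genocchi numbers of \cite{JK} log-concave? For instance, the $q$-secant number for
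permutations of size $6$ is $5+12q+16q^2+14q^3+9q^4+4q^5+q^6$, which is log-concave. Its formula involves the sums
$J_k(-1)$ of \eqref{fjtp}, in which all the powers of $y$ are added together. In Theorem~\ref{thm:Epoly}, each power of $y$ has its
own polytope. The same difficulty arises for $\sum_k\E_{k,n}(q)$, the distribution of crossings on all permutations.
\end{prob}

\begin{prob}
Proposition~\ref{prop:coeff} and Theorem~\ref{thm:Epoly} express the number of permutations with $k$ weak excedances and $t$ crossings as
$n!\,(n+1)!$ times a mixed volume. Is there a mixed subdivision that explains this bijectively? Is there an injective proof of
Theorem~\ref{thm:euler} or of Theorem~\ref{thm:stirling}?
\end{prob}

\renewcommand*{\refname}{}

\part*{References}

\vspace{-7mm}

\end{document}
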